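\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand*{\er}{\mathbb{R}}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{mydef}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}

\title{When does the fully parabolic quasilinear 1D Keller--Segel system blow up?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that blowup in the one-dimensional fully parabolic Keller--Segel system with nonlinear diffusion $a$ is governed exactly by the integrability of $a$. If $\int_0^\infty a=\infty$, all solutions are global and bounded; no smallness, monotonicity or growth condition is needed. If $\int_0^\infty a<\infty$, sufficiently concentrated data blow up in finite time, for every mass and every relaxation time of the signal. This settles the problems left open by Burczak, Cie\'slak and Morales-Rodrigo. For a density-dependent sensitivity $u\chi(u)$ the same criterion for boundedness holds with $a/\chi$ in place of $a$, under a side condition which admits all non-integrable power laws. In particular there is no critical mass anywhere on the critical line of exponents, which answers a question of Cao and Fuest.
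\end{abstract}

\begin{keyword}
fully parabolic Keller--Segel system \sep boundedness \sep finite-time blowup \sep Bernstein--Nagumo condition
\end{keyword}
\end{frontmatter}

\section{Introduction}
\noindent
Keller and Segel \cite{KS} described the aggregation of cells by coupling their density to a chemical which they produce and which attracts them. Blowup of the density was first proved for a simplification in which the equation for the chemical is elliptic \cite{JL}. It is natural to ask how far the results for such simplifications remain true for the fully parabolic model.

In one dimension blowup can only occur if the diffusion $a(u)$ of the cells weakens at high densities. For the parabolic-elliptic system, Cie\'slak and Lauren\c cot \cite{CL2,CL3} identified integrability of $a$ at infinity as the dividing line. They also constructed the first exploding solutions of the fully parabolic one-dimensional system \cite{CL1}. Burczak, Cie\'slak and Morales-Rodrigo \cite{BCM} then asked whether the dividing line is the same for both systems. They proved boundedness for $a(u)=(1+u)^{-\alpha}$ if $\alpha<1$, or if $\alpha=1$ and the mass is small. For bounded integrable $a$ they obtained finite-time blowup when the mass is large and the relaxation time $\varepsilon$ is small.

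For $\alpha=1$ the restriction on the mass was removed by Cie\'slak and Fujie \cite{CF} (global existence) and by Bieganowski, Cie\'slak, Fujie and Senba \cite{BCFS} (boundedness). To our knowledge, weaker non-integrable diffusions such as $1/(u\log u)$ have remained open. For integrable $a$, Cie\'slak \cite{C} obtained unbounded solutions for every mass and every $\varepsilon$, without deciding whether the blowup time is finite.

A related question concerns the diffusion $(1+u)^{m-1}$ together with the sensitivity $u(1+u)^{q-1}$. Solutions are bounded for $q<m+1$ \cite{TW}. On the critical line $q=m+1$, the results above cover $m=0$. Cie\'slak, Fujie and Hosono \cite{CFH} proved global existence for $m=-1$. Cao and Fuest \cite{CaoF} recently proved boundedness for $m\le-1$, and asked whether the absence of a critical mass is a general phenomenon on this line.

We answer both questions. The boundedness proof uses no integral estimates of powers of $u$ and no Fisher-type functional. We regard $u$ as the derivative of the mass accumulation function, as in \cite{JL,CaoF}, and estimate this derivative by Kruzhkov's doubling of the space variable \cite{Kr}. Non-integrability of the diffusion turns out to be the Bernstein--Nagumo condition for that function. The difficulty peculiar to the fully parabolic case is that conservation of mass just fails to bound the gradient of the signal. We overcome it by a logarithmic oscillation estimate and a maximum principle. The blowup proof uses a variant of the virial identity of \cite{CL1,BCM,C}. The additional point is that the time derivative of the signal can be placed in the coefficient of a Gronwall inequality, where it need not be small.

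We study the problem
\begin{equation}\tag{KS}\label{KS}
\begin{cases}
u_t=(a(u)u_x-u\chi(u)v_x)_x &\text{in }(0,T)\times(0,1),\\
\varepsilon v_t=v_{xx}-\gamma v+u-M &\text{in }(0,T)\times(0,1),\\
u_x=v_x=0 &\text{on }(0,T)\times\{0,1\},\\
(u,v)(0)=(u_0,v_0),
\end{cases}
\end{equation}
under the standing assumptions that $\varepsilon>0$, $\gamma\ge0$, that $a,\chi\in C^2([0,\infty))$ are positive, and that
\begin{equation}\label{data}
u_0,v_0\in W^{1,2}(0,1),\qquad u_0\ge0,\qquad \int_0^1u_0=M>0,\qquad\int_0^1v_0=0 .
\end{equation}
The system of \cite{BCM} has constant $\chi$ and $\gamma=0$. The signal equation $\varepsilon v_t=v_{xx}-v+u$ of \cite{BCFS,CaoF,C,CF,CFH} reduces to the case $\gamma=1$ after subtracting the mean of $v$. We write $|\cdot|_p$ for the norm of $L^p(0,1)$. Constants $C$ may change from line to line, but never depend on time. We put
\[
S(s)=s\chi(s),\qquad A(s)=\int_0^sa,\qquad P(s)=\int_0^s\frac a\chi,\qquad P_\infty=\int_0^\infty\frac a\chi,\qquad U(t,x)=\int_0^xu(t,y)\,dy .
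\]

Section 2 deals with boundedness and Section 3 with blowup. Section 4 collects the consequences and says what remains open. We end the introduction with two known tools. The first follows from Amann's theory of triangular systems \cite[Sections 14, 15]{Am}; see also \cite{CL1} and \cite[Lemma 2.1]{CaoF}.

\begin{prop}[local solvability]\label{local}
Problem \eqref{KS} has a unique maximal solution
\[
u,v\in C([0,T_m);W^{1,2}(0,1))\cap C^{1,2}((0,T_m)\times[0,1]).
\]
It satisfies $u>0$, $\int_0^1u=M$ and $\int_0^1v=0$ for $t\in(0,T_m)$. If $T_m<\infty$, then $|u(t)|_\infty+|v(t)|_\infty$ is unbounded on $[0,T_m)$.
\end{prop}

\noindent
Schauder estimates for the second equation show that $v_x$ is also of class $C^{1,2}$ for $t>0$. The second tool is the Liapunov functional; compare \cite[Lemmas 4, 5]{CL1}.

\begin{mydef}
Let $b(s)=\int_1^s(s-\sigma)P'(\sigma)\sigma^{-1}d\sigma$, a continuous nonnegative function on $[0,\infty)$. We set
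\[
\lambda(t)=\int_0^1\Big(b(u)-uv+\frac12v_x^2+\frac\gamma2v^2\Big)dx,\qquad F=P(u)_x-uv_x .
\]
\end{mydef}

\begin{prop}\label{liap}
The function $\lambda$ is continuous on $[0,T_m)$, and for $t\in(0,T_m)$
\begin{equation}\label{lam}
\lambda'=-\varepsilon|v_t|_2^2-\int_0^1\frac{\chi(u)}uF^2,\qquad \lambda+\frac{M^2}2\ge\frac12\big(|v_x|_2-M\big)^2 .
\end{equation}
\end{prop}
\begin{proof}
We have $u_t=(\chi(u)F)_x$ and $F=u(b'(u)-v)_x$. Test the two equations with $b'(u)-v$ and with $v_t$, respectively, and use $\int_0^1v_t=0$. This gives the identity. The inequality follows from $|v|_\infty\le|v_x|_2$, which holds because $v$ has mean zero.
\end{proof}

\begin{cor}\label{energy}
With $E=\lambda(0)+M^2/2$ we have
\[
\varepsilon\int_0^{T_m}|v_t|_2^2\,dt\le E,\qquad |v(t)|_\infty\le|v_x(t)|_2\le M+\sqrt{2E}.
\]
In particular, if $u$ is bounded then $T_m=\infty$.
\end{cor}

\section{Global existence}
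\noindent
Our main result is the following.

\begin{theo}\label{glo}
Let $\int_0^\infty a/\chi=\infty$, and assume one of the following conditions:
\begin{itemize}
\item[(H1)] $\min\{a(s),\chi(s)/s\}\le C(\log(e+s))^{-1-\delta}$ for some $\delta>0$ and all $s\ge1$;
\item[(H2)] $\liminf_{s\to\infty}s\,a(s)/\chi(s)>0$.
\end{itemize}
Then for all data \eqref{data} we have $T_m=\infty$ and $\sup_{t\ge0}\big(|u(t)|_\infty+|v(t)|_\infty\big)<\infty$.

In particular, if $\chi$ is constant, this conclusion holds for every diffusion with $\int_0^\infty a=\infty$.
\end{theo}

\noindent
The last statement follows from the first because (H1) is automatic for constant $\chi$. We prepare the proof with three lemmas.

We begin with some reductions, valid throughout this section. Replacing $t$ by $t/\varepsilon$ multiplies $a$ and $\chi$ by $\varepsilon$ and affects neither $P$ nor the hypotheses, so we take $\varepsilon=1$. By restarting at a small positive time we may assume that $u,v,v_x$ are of class $C^{1,2}$ up to $t=0$. We extend $u$ and $v$ to even $2$-periodic functions of $x\in\er$; they solve the equations classically on the whole line. Then $U(t,x+2)=U(t,x)+2M$, and
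\begin{equation}\label{U}
U_t=a(u)u_x-S(u)v_x,\qquad U_x=u .
\end{equation}
Finally, let
\[
L=\max\{|u_0|_\infty,2M\},\qquad N(T)=\max_{[0,T]\times\er}u\quad(T<T_m).
\]

The first lemma adapts the argument of Kruzhkov \cite{Kr}. It uses only the first equation of \eqref{KS}. The drift enters through its oscillation at the scale under consideration, much as in \cite{KNV}.

\begin{lem}\label{two}
Let $T<T_m$ and $N=N(T)>L$. Let $K:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing, and suppose that
\[
v_x(t,x)-v_x(t,y)\le K(y-x)\qquad\text{for }x<y,\ t\in[0,T].
\]
Then
\begin{equation}\label{key}
\int_L^N\frac{P'(s)}{K(2M/s)}\,ds\le M .
\end{equation}
\end{lem}
\begin{proof}
If \eqref{key} fails, there is $N_1\in(L,N)$ for which the integral over $(L,N_1)$ equals $M$. The formula
\[
d(s)=\int_s^{N_1}\frac{2P'(\sigma)}{\sigma K(2M/\sigma)}\,d\sigma
\]
defines a decreasing $C^1$ diffeomorphism of $[L,N_1]$ onto an interval $[0,d_0]$. Define $\omega\in C^2([0,d_0])$ by $\omega(0)=0$ and $\omega'(d(s))=s$. Since $P'=a/\chi$, we have
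\begin{equation}\label{omega}
L\le\omega'\le N_1,\qquad 2a(\omega')\,\omega''=-S(\omega')K(2M/\omega'),\qquad \omega(d_0)=\int_L^{N_1}s|d'(s)|\,ds=2M .
\end{equation}
Hence $d_0\le2M/L\le1$. Moreover $\omega$ is concave, so
\begin{equation}\label{scale}
d\,\omega'(d)\le\omega(d)\le2M\qquad\text{for }d\in[0,d_0].
\end{equation}

For $t\in[0,T]$ and $0\le y-x\le d_0$ consider
\[
\Phi(t,x,y)=U(t,y)-U(t,x)-\omega(y-x).
\]
We have $\Phi\le0$ at $t=0$, because $\omega'\ge|u_0|_\infty$. Clearly $\Phi=0$ for $y=x$. Also $\Phi\le0$ for $y-x=d_0$, because a whole period carries the mass $2M$.

Suppose that $\Phi$ is positive somewhere. By periodicity, $e^{-t}\Phi$ attains a positive maximum at a point with $t>0$ and $d:=y-x\in(0,d_0)$. At this point $\Phi_t\ge\Phi>0$. The conditions $\Phi_x=\Phi_y=0$ and $\Phi_{xx},\Phi_{yy}\le0$ give
\[
u(t,x)=u(t,y)=\omega'(d)=:s,\qquad -u_x(t,x)\le\omega''(d),\qquad u_x(t,y)\le\omega''(d).
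\]
Therefore, by \eqref{U}, \eqref{omega} and \eqref{scale},
\[
\Phi_t=a(s)\big(u_x(t,y)-u_x(t,x)\big)+S(s)\big(v_x(t,x)-v_x(t,y)\big)\le S(s)\big(K(d)-K(2M/s)\big)\le0,
\]
a contradiction. Thus $\Phi\le0$. Dividing by $y-x$ and letting $y\to x$, we get $u\le\omega'(0)=N_1$ on $[0,T]\times\er$. This is impossible, since $N_1<N$.
\end{proof}

To apply the lemma we need estimates of $v_x$. Let $G(\tau,x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$. For bounded, even, $2$-periodic $f$, for $k=1,2$ and all $\tau>0$,
\begin{equation}\label{heat}
|\partial_x^kG(\tau)*f|_\infty\le C\tau^{-k/2}|f|_\infty,\qquad
|\partial_x^kG(\tau)*f|_\infty\le C\tau^{-(k+1)/2}e^{-\tau}|f|_1 .
\end{equation}
The first bound is Young's inequality. For the second, expand $f$ in a Fourier series and use $\sum_{n\ge1}n^ke^{-\pi^2n^2\tau}\le C\tau^{-(k+1)/2}e^{-\tau}$.

Conservation of mass leads to a bound for $|v_x|_\infty$ that is logarithmic in $N(T)$. The next lemma shows that this loss disappears from the oscillation of $v_x$ at the scale $1/N(T)$.

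\begin{lem}\label{osc}
There is a constant $C$, independent of $T<T_m$, such that
\[
|v_x(t,x)-v_x(t,y)|\le C\log\big(e+N(T)|x-y|\big)\qquad\text{for }x,y\in\er,\ t\in[0,T].
\]
\end{lem}
\begin{proof}
Write $N=N(T)$ and $d=|x-y|$. Duhamel's formula gives
\[
v_x(t)=e^{-\gamma t}G(t)*v_{0x}+\int_0^te^{-\gamma\tau}G_x(\tau)*u(t-\tau)\,d\tau .
\]
The first term is bounded by $|v_{0x}|_\infty$. By \eqref{heat}, the values of the integrand at $x$ and at $y$ differ by at most
\[
C\min\{N\tau^{-1/2},\ M\tau^{-1},\ Md\,\tau^{-3/2}\}.
\]
Put $\tau_0=N^{-2}$ and $\tau_1=\max\{\tau_0,d^2\}$. Use the three bounds on $(0,\tau_0)$, $(\tau_0,\tau_1)$ and $(\tau_1,\infty)$, respectively. The resulting integrals add up to at most $C\big(2+M\log(\tau_1/\tau_0)+2M\big)$, and $\tau_1/\tau_0=\max\{1,Nd\}^2$.
\end{proof}

If $A$ is slightly sublinear, there is no loss at all, whatever the sensitivity. The reason is that chemotaxis acts as an absorption term in the equation for $v_x+U$. We fix $\delta>0$ and write $\vartheta(s)=(\log(e+s))^{-1-\delta}$.

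\begin{lem}\label{grad}
If $A(s)\le Cs\,\vartheta(s)$ for all $s\ge0$, then $v_x$ is bounded on $[0,T_m)\times\er$.
\end{lem}
\begin{proof}
The function $W=U-Mx$ is $2$-periodic in $x$ and satisfies $|W|\le M$. Let $z=v_x+W$. We have $v_{xt}-v_{xxx}=u_x-\gamma v_x$ and $W_t-W_{xx}=U_t-u_x$. On adding these equations the terms $u_x$ cancel, and \eqref{U} yields
\begin{equation}\label{z}
z_t-z_{xx}+c\,(z-W)=A(u)_x,\qquad c:=\gamma+S(u)\ge0 .
\end{equation}
Let
\[
\zeta(t)=\int_0^tG_x(\tau)*A(u(t-\tau))\,d\tau
\]
be the periodic solution of $\zeta_t-\zeta_{xx}=A(u)_x$ with $\zeta(0)=0$.

For $\tau\le1$, split $A(u)$ into its restrictions to $\{u\le R\}$ and to $\{u>R\}$, where $R=\tau^{-1/2}$. The first part is bounded by $CR\vartheta(R)$. The second has $L^1$ norm at most $CM\vartheta(R)$, since $\vartheta$ decreases. By \eqref{heat}, the integrand defining $\zeta$ is thus at most $C\tau^{-1}\vartheta(\tau^{-1/2})$ in absolute value. For $\tau\ge1$ it is at most $Ce^{-\tau}$, since $|A(u)|_1\le CM$. Both bounds are integrable, so $|\zeta|\le C_1$ with $C_1$ independent of time.

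By \eqref{z}, the periodic function $w=z-\zeta$ solves
\[
w_t-w_{xx}+c\,(w+\zeta-W)=0 .
\]
Let $C_2=\max\{|w(0)|_\infty,C_1+M\}$. Since $c\ge0$ and $|\zeta-W|\le C_2$, the constant $C_2$ is a supersolution and $-C_2$ is a subsolution. Hence $|w|\le C_2$, and $|v_x|=|w+\zeta-W|\le2C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glo}]
By Corollary \ref{energy} it suffices to bound $u$. Suppose that $u$ is unbounded on $[0,T_m)$. The continuous function $N(T)$ starts at or below $L$, so it takes every value $N>L$. Lemmas \ref{two} and \ref{osc} give a constant $C$ such that
\begin{equation}\label{star}
\int_L^N\frac{P'(s)}{\log(e+2MN/s)}\,ds\le C\qquad\text{for all }N>L .
\end{equation}

Assume (H2). Then $P'(s)\ge c_0/s$ for $s\ge L_1$, with some $c_0>0$ and $L_1\ge L$. After the substitution $r=N/s$, the integral in \eqref{star} is at least
\[
c_0\int_1^{N/L_1}\frac{dr}{r\log(e+2Mr)} .
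\]
This tends to infinity with $N$, a contradiction.

Assume (H1), and let $L_1=\max\{L,1\}$. Taking $N=2s$ in \eqref{star} and keeping only the integral over $(s,2s)$, we find
\[
P(2s)-P(s)\le C\qquad\text{for }s\ge L_1 .
\]
Since $a=\chi P'$, either alternative in (H1) gives $a(\sigma)\le C\vartheta(\sigma)\big(1+\sigma P'(\sigma)\big)$ for $\sigma\ge1$. Consequently
\[
A(2s)-A(s)\le Cs\,\vartheta(s)\qquad\text{for }s\ge L_1 .
\]
We sum over dyadic intervals, using $\vartheta(2^{-j}s)\le(1+j)^{1+\delta}\vartheta(s)$, and obtain
\[
A(s)\le A(2L_1)+Cs\,\vartheta(s)\sum_{j\ge1}2^{-j}(1+j)^{1+\delta}.
\]
As $s\vartheta(s)\to\infty$ and $a$ is locally bounded, it follows that $A(s)\le Cs\vartheta(s)$ for all $s\ge0$. By Lemma \ref{grad}, $v_x$ is bounded. We may therefore apply Lemma \ref{two} again, now with a constant $K$ independent of $T$. It gives $P(N)\le P(L)+MK$ for all $N>L$, which contradicts $P_\infty=\infty$.
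\end{proof}

\begin{rem}\label{elliptic}
In the parabolic-elliptic case $\varepsilon=0$, neither (H1) nor (H2) is needed. There $\gamma v+M$ is nonnegative by the maximum principle and has integral $M$, so $v_{xx}=\gamma v+M-u$ implies $|v_x|\le M$. Lemma \ref{two} with $K=2M$ then shows that classical solutions satisfy
\[
P(|u(t)|_\infty)\le P(L)+2M^2 .
\]
This also covers the parabolic-elliptic critical cases $-1<m<0$, which were treated in \cite{CaoF} only for monotone data and $\gamma=0$.
\end{rem}

\section{Finite-time blowup}
\noindent
We now turn to the case $P_\infty<\infty$, and return to an arbitrary $\varepsilon>0$. For constant sensitivity we show that concentration near any point of $[0,1]$ causes blowup. Neither the mass, nor $\varepsilon$, nor the initial signal is restricted.

\begin{theo}\label{blow}
Let $\chi$ be constant and $\int_0^\infty a<\infty$. For all $M,R>0$ there exist $\rho_0,C_0>0$, depending only on $a,\chi,\varepsilon,\gamma,M,R$, with the following property. If data \eqref{data} satisfy
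\[
|v_{0x}|_2\le R,\qquad \rho:=\min_{x_0\in[0,1]}\int_0^1|x-x_0|\,u_0(x)\,dx\le\rho_0,
\]
then $T_m\le C_0\rho$, and $\limsup_{t\to T_m}|u(t)|_\infty=\infty$.
\end{theo}

\noindent
For a general sensitivity we show that the integral condition in Theorem \ref{glo} is necessary.

\begin{theo}\label{nec}
Let $\int_0^\infty a/\chi<\infty$. For every sufficiently large $M$ there are data \eqref{data} for which $u$ is unbounded. If $\inf\chi>0$, these solutions blow up in finite time.
\end{theo}

\noindent
Both proofs use the fact that concentrating $u_0$ costs only a bounded amount of energy. Indeed, the definition of $b$ gives $b(s)\le P(1)$ for $s\le1$ and $b(s)\le sP_\infty$ for $s\ge1$. Hence
\begin{equation}\label{b}
\int_0^1b(u_0)\le P_\infty(1+M).
\end{equation}
The proof of Theorem \ref{blow} rests on the following moment. Its weight vanishes to second order at both ends, so that it measures concentration at an arbitrary point and produces no boundary terms.

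\begin{mydef}
Let $\varphi(y)=y^2(1-y)^2$ and $Y=U/M\in[0,1]$. We set $I(t)=\int_0^1\varphi(Y(t,x))\,dx$.
\end{mydef}

\begin{prop}\label{vir}
Let $\chi$ be constant and $\int_0^\infty a<\infty$. Put $f=\varepsilon v_t+\gamma v+M$. There is $C=C(a,\chi,M)$ such that
\[
I'\le-\frac{\chi M}{60}+C\big(1+|f|_2^2\big)I\qquad\text{on }(0,T_m).
\]
\end{prop}
\begin{proof}
Let $B(s)=\int_s^\infty a$, so that $U_t=-B(u)_x-\chi uv_x$. Since $Y(t,0)=0$, $Y(t,1)=1$, and $\varphi,\varphi'$ vanish at $0$ and $1$, integration by parts gives
\[
I'=\frac1{M^2}\int_0^1\varphi''(Y)\,uB(u)+\chi\int_0^1\varphi(Y)\,v_{xx}.
\]
Here $\varphi''\le2$ and $v_{xx}=f-u$. Moreover $\int_0^1\varphi(Y)u\,dx=M\int_0^1\varphi(y)\,dy=M/30$. Thus
\begin{equation}\label{I1}
I'\le\frac2{M^2}\int_0^1uB(u)-\frac{\chi M}{30}+\chi\int_0^1\varphi(Y)f .
\end{equation}
As $0\le\varphi\le1$, the Cauchy--Schwarz and Young inequalities yield
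\begin{equation}\label{I2}
\chi\int_0^1\varphi(Y)f\le\chi|f|_2I^{1/2}\le\frac{\chi M}{120}+\frac{30\chi}{M}|f|_2^2\,I .
\end{equation}

To estimate the first term in \eqref{I1}, take $k>0$ and $\eta\in(0,1/2)$. On $\{u>k\}$ we have $B(u)\le B(k)$. The set where $Y\notin[\eta,1-\eta]$ carries the mass $2\eta M$. On its complement $\varphi(Y)\ge\eta^2/4$, so that complement has measure at most $4I/\eta^2$. Therefore
\[
\int_0^1uB(u)\le MB(k)+2\eta MB(0)+\frac{4kB(0)}{\eta^2}\,I .
\]
Choose $k$ so large and $\eta$ so small that $2\big(B(k)+2\eta B(0)\big)/M\le\chi M/120$. Inserting this and \eqref{I2} into \eqref{I1} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
By \eqref{b} and $|v_0|_\infty\le|v_{0x}|_2\le R$,
\[
\lambda(0)\le P_\infty(1+M)+MR+\tfrac12(1+\gamma)R^2 .
\]
Let $g=C(1+|f|_2^2)$ be the coefficient in Proposition \ref{vir}, and let $T_1=\min\{1,T_m\}$. Corollary \ref{energy} shows that $\int_0^{T_1}g\le\Gamma$, where $\Gamma$ depends only on $a,\chi,\varepsilon,\gamma,M,R$. In particular $\Gamma$ does not depend on the shape of $u_0$. Integrating the differential inequality, we get
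\[
0\le I(t)\exp\Big(-\int_0^tg\Big)\le I(0)-\frac{\chi M}{60}e^{-\Gamma}t\qquad\text{for }t<T_1 .
\]
Since $\varphi(y)\le\min\{y,1-y\}$, for every $x_0\in[0,1]$ we have
\[
I(0)\le\int_0^{x_0}Y(0,x)\,dx+\int_{x_0}^1\big(1-Y(0,x)\big)\,dx=\frac1M\int_0^1|x-x_0|\,u_0\,dx .
\]
Hence $T_1\le C_0\rho$ with $C_0=60e^\Gamma/(\chi M^2)$. If $\rho\le\rho_0:=1/(2C_0)$, then $T_1<1$, and so $T_m=T_1\le C_0\rho$. By Corollary \ref{energy}, $u$ is unbounded.
\end{proof}

For Theorem \ref{nec} we start below the energy of all nearly stationary states, following an idea of \cite{HW,W}. In one dimension the required lower bound comes from the first integral of the stationary problem.

\begin{prop}\label{first}
Let $P_\infty<\infty$, and put $h(t)=|F|_1+\varepsilon|v_t|_2|v_x|_2$. Then
\[
\lambda(t)\ge-M\sqrt{2P_\infty+2h(t)}\qquad\text{for }t\in(0,T_m).
\]
\end{prop}
\begin{proof}
Fix $t$. Let $\Psi(r)=\gamma r^2/2+Mr$ and $Q=P(u)+v_x^2/2-\Psi(v)$. The second equation of \eqref{KS} gives $Q_x=F+\varepsilon v_tv_x$, so the oscillation of $Q$ on $[0,1]$ is at most $h$. Since $\Psi$ is convex, $\Psi(v)$ attains its maximum at a point $x_*$ where $v$ is maximal or minimal. There $v_x(x_*)=0$, also if $x_*$ is a boundary point. Hence for every $x$
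\[
\tfrac12v_x(x)^2\le Q(x)+\Psi(v(x))\le Q(x_*)+h+\Psi(v(x_*))=P(u(x_*))+h\le P_\infty+h .
\]
It remains to note that $\lambda\ge-M|v|_\infty\ge-M|v_x|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $\theta=1/(\pi^2+\gamma)$ and $v_0=\theta M\cos\pi x$. Take any $u_0$ as in \eqref{data} with $\int_0^1u_0\cos\pi x\,dx\ge M/2$. By \eqref{b}, for all large $M$,
\[
\lambda(0)\le P_\infty(1+M)-\frac{\theta M^2}4<-M\sqrt{2P_\infty+2}.
\]
Since $\lambda$ is nonincreasing, Proposition \ref{first} shows that $h\ge1$ on $(0,T_m)$.

Suppose that $\chi(u)\ge c_0>0$ on $(0,T_m)\times[0,1]$. This is the case if $\inf\chi>0$, and also if $u$ is bounded. The Cauchy--Schwarz inequality gives
\[
|F|_1^2\le\frac M{c_0}\int_0^1\frac{\chi(u)}uF^2 ,
\]
and $|v_x|_2$ is bounded by Corollary \ref{energy}. Thus \eqref{lam} yields $1\le h^2\le-C\lambda'$. As $\lambda$ is bounded below, $T_m<\infty$. By Corollary \ref{energy}, $u$ cannot be bounded. This proves both assertions.
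\end{proof}

\section{Conclusions}
\noindent
For constant sensitivity, Theorems \ref{glo} and \ref{blow} leave no gap.

\begin{cor}
Let $\chi$ be constant, and fix any $M>0$, $\varepsilon>0$ and $\gamma\ge0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\int_0^\infty a=\infty$;
\item[(ii)] every solution of \eqref{KS} with mass $M$ is global;
\item[(iii)] every solution of \eqref{KS} with mass $M$ is global and bounded.
\end{itemize}
\end{cor}

\noindent
So the fully parabolic system has the same dividing line as its parabolic-elliptic simplification. No diffusion gives rise to a critical mass or to a critical relaxation time. This settles the questions of \cite{BCM} about large masses for $a=1/(1+u)$, about weaker non-integrable diffusions, and about blowup for small $M$ or large $\varepsilon$.

For power laws, Theorems \ref{glo} and \ref{nec} give the exact range of boundedness.

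\begin{cor}
Let $a(s)=(1+s)^{m-1}$ and $\chi(s)=(1+s)^{q-1}$ with $m,q\in\er$. All solutions of \eqref{KS} are global and bounded if and only if $q\le m+1$.
\end{cor}
\begin{proof}
Here $a/\chi=(1+s)^{m-q}$. This function is non-integrable exactly when $q\le m+1$, and then (H2) holds.
\end{proof}

\noindent
The case $q=m+1$ answers the question of \cite{CaoF} for every real $m$.

For non-constant $\chi$ two points remain open. First, we do not know whether $\int_0^\infty a/\chi=\infty$ implies boundedness without (H1) or (H2), as it does for $\varepsilon=0$ by Remark \ref{elliptic}. A pair not covered by Theorem \ref{glo} is $a\equiv1$, $\chi(s)=(e+s)\log(e+s)$. Second, Theorem \ref{nec} requires a large mass, and it does not decide whether the blowup time is finite when $\inf\chi=0$.

\end{document}
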